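# Franz-Keldysh effect in strong-field QED to all orders in the probe field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We studied pair production from the vacuum by a constant electric field superimposed by a localized, band-limited probe of arbitrary polarization, spacetime dependence and strength. We found that (i) at every order in the probe, the mean number of pairs is exactly given by the residue of the one-loop proper-time integrand at its first singularity; (ii) the residue at the $n$-th singularity gives the $n$-th factorial cumulant of the pair number; and (iii) the sum over orders converges for any probe amplitude. No semiclassical or weak-field approximation is made. The known Franz-Keldysh formula is recovered as the second-order term for a homogeneous longitudinal probe. For other probes, squaring the first-order amplitude can give even the wrong sign.

## I. INTRODUCTION

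Franz and Keldysh showed in 1958 that a static electric field changes the absorption edge of a semiconductor [1]. Absorption leaks below the gap and oscillates above it. The Dirac sea is also a gapped medium, which a static field breaks down by the Schwinger mechanism [2]. Taya showed that it has a Franz-Keldysh effect as well [3]. He computed the pair amplitude to first order in a homogeneous probe parallel to a constant field $\bar E$, and identified the tail below threshold with the dynamically assisted Schwinger mechanism [4].

Roughly, later work has followed two routes. The first computes amplitudes in the Furry picture. The first-order amplitude was extended to homogeneous probes of any direction [5] and to a parallel magnetic field [6], and was related to the permittivity of the vacuum [7]. Higher orders can dominate below threshold. They have been evaluated by saddle-point methods for subcritical fields [8, 9] and studied in kinetic theory [10].

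The second route uses the effective action $\Gamma$, whose proper-time integrand in a constant field is known for any number of probe photons [11]. It has been applied to photon-stimulated production [12] and to multi-photon assistance [8, 9]. However, $2\,{\rm Im}\,\Gamma$ determines the probability of producing no pair, which is a different quantity from the number of pairs. Without a probe, one has

$$
2\,{\rm Im}\,\Gamma=\frac{(e\bar E)^2V_4}{4\pi^3}\sum_{n=1}^\infty\frac1{n^2}\exp\left[-n\pi\frac{m^2}{e\bar E}\right], \tag{1}
$$

where $V_4$ is the four-volume. Nikishov observed that the mean number is the first term alone [13]. The other terms describe multi-pair correlations [14, 15].

Does Nikishov's rule survive a general probe? His argument uses the exact modes, which are then unavailable, and the poles behind Eq. (1) turn into essential singularities. Copinger and Pu recently gave first-quantized expressions for multi-pair probabilities in general fields, with a normalization fixed by matching to the dominant singularity [16]. We know of no exact rule that extracts the number from the proper-time integrand in the presence of a general probe.

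We shall show that Nikishov's rule holds exactly at every order in the probe, and that the orders can be summed for any probe strength. The result is Eq. (28). We build on the light-front solutions of Ref. [17] and on the observation that light-front pair production takes place at zero modes [18]. Complex light-front time was used for worldline instantons in Ref. [19].

In Sec. II, we derive the general formula. In Sec. III, we evaluate it at second order for any probe and at all orders for the monochromatic wave of Ref. [3]. Section IV summarizes the results and their limits.

## II. FORMALISM

We first express the density matrix of the produced particles as an evolution around a closed contour in complex light-front time (Secs. II A–II C). This controls both the convergence of the perturbative series and its mass dependence (Sec. II D). We then compare with the effective action (Secs. II E and II F).

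We use the mostly minus metric, $\alpha_i=\gamma^0\gamma^i$, and units in which $e\bar E=1$. A superscript $(r)$ denotes the term of order $r$ in the probe. Constants $C$ depend only on the probe, and constants $C_r$ also on $r$.

### A. Set-up

We write $A_\mu=\bar A_\mu+\mathcal A_\mu$, where $\bar A_\mu$ describes the constant field along $x^3$. With $x^+=x^0+x^3$ and $x^-=(x^0-x^3)/2$, its only non-zero component is $e\bar A_-=-x^+$. The probe is a real field

$$
\mathcal A_\mu(x)=\int\frac{d^4k}{(2\pi)^4}\,e^{-ik\cdot x}\tilde{\mathcal A}_\mu(k). \tag{2}
$$

We assume that $\tilde{\mathcal A}_\mu$ is smooth, that it vanishes unless $|k_\pm|,|\boldsymbol k_\perp|\le\Lambda$ for some $\Lambda\ge1$, and that $\mathcal A_-=0$. The last condition is merely a gauge choice if the spectrum avoids the plane $k_-=k^0+k^3=0$. The amplitude, the polarization and the virtuality $k^2$ are unrestricted.

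Let $\psi^{\rm in}$ be a negative-frequency in-mode and $\psi^{\rm out}$ a positive-frequency out-mode of the constant field, and let $S_R$ be its retarded Green function. The Bogoliubov matrix is

$$
\beta=\int d^3x\,\psi^{{\rm out}\dagger}\psi^{\rm in}-ie\int d^4x\,\bar\psi^{\rm out}\gamma^\mu\mathcal A_\mu\psi,\qquad
\psi=\psi^{\rm in}+e\int S_R\,\gamma^\mu\mathcal A_\mu\psi. \tag{3}
$$

Its expansion converges in operator norm because $\int dx^0\sup_{\boldsymbol x}|\mathcal A|<\infty$. Replacing $\psi$ by $\psi^{\rm in}$ in the first equation gives the amplitude of Ref. [3].

The produced particles have the density matrix $\rho=\beta\beta^\dagger$, and their number $\hat N$ obeys [20, 21]

$$
\ln\langle\zeta^{\hat N}\rangle={\rm Tr}\ln[1+(\zeta-1)\rho],\qquad N_n\equiv{\rm Tr}\,\rho^n. \tag{4}
$$

Thus, the mean is $N_1$, the variance is $N_1-N_2$, and the $n$-th factorial cumulant is $(-1)^{n-1}(n-1)!\,N_n$.

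We take two standard facts from the literature and use them order by order in the probe [2, 13, 20]. The first is that the vacuum persistence probability is $e^{-2{\rm Im}\Gamma}=\det(1-\rho)$, i.e.,

$$
2\,{\rm Im}\,\Gamma^{(r)}=\sum_{n=1}^\infty\frac{N_n^{(r)}}{n}. \tag{5}
$$

The second is that the in-out effective action $\Gamma$ is given by Schwinger's proper-time integral, Eq. (21) below.

### B. Light-front solution of the Dirac equation

We decompose $\psi=\psi_R+\psi_L$ with $\alpha_3\psi_{R,L}=\pm\psi_{R,L}$. The Dirac equation becomes

$$
2(i\partial_+-e\mathcal A_+)\psi_R=Q\psi_L,\qquad w\,\psi_L=Q\psi_R, \tag{6}
$$

where $w=i\partial_-+x^+$ and $Q=\boldsymbol\alpha_\perp\cdot(-i\nabla_\perp-e\boldsymbol{\mathcal A}_\perp)+\gamma^0m$. In the basis $e^{-iqx^-+i\boldsymbol p\cdot\boldsymbol x_\perp}$, one has $w=q+x^+$. Solving for $\psi_L$ with the retarded condition in $x^-$ gives $i\partial_+\psi_R=H\psi_R$, where

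$$
H=e\mathcal A_++\frac12Q\frac1{w+i0}Q\equiv\frac{m_\perp^2}{2(w+i0)}+V,\qquad m_\perp^2=m^2+\boldsymbol p^2. \tag{7}
$$

The interaction $V=V^{(1)}+V^{(2)}$ is at most quadratic in the probe.

Without the probe, the retarded and advanced solutions are $\psi_R\propto(w\pm i0)^{-im_\perp^2/2}$. To identify them, we superpose them over $q$ with the unitary Fresnel weight $e^{i(q-2p_3)^2/4}$. Up to a $w$-independent phase, this gives the modes of definite canonical momentum $p_3$,

$$
\psi_R\propto\int dw\,(w\pm i0)^{-im_\perp^2/2}\,e^{iw^2/4-iwP_\parallel},\qquad P_\parallel=p_3+x^0. \tag{8}
$$

For $\psi_L$, the integrand has an extra factor $Q/(w\pm i0)$.

For the upper sign and $P_\parallel\to-\infty$, the contour can be lifted off the branch point. Only the saddle $w=2P_\parallel$ remains, so $\psi_L/\psi_R\to0$. A state with $\alpha_3=+1$ and $P_\parallel\to-\infty$ has negative energy. Hence the upper sign gives $\psi^{\rm in}$. The same argument for $P_\parallel\to+\infty$ shows that the lower sign gives $\psi^{\rm out}$. We normalize $|\psi_R|=1$ at $w<0$ for $\psi^{\rm in}$ and at $w>0$ for $\psi^{\rm out}$. Their overlap is then $e^{-\pi m_\perp^2/2}$, both at fixed $x^0$ and at fixed $x^+$.

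Now we include the probe. The iterated solution of Eq. (7) is retarded in $x^+$ and $x^-$, and hence in $x^0$. It is therefore the solution $\psi$ of Eq. (3). The current $\bar\psi^{\rm out}\gamma^\mu\psi$ has the divergence $-ie\bar\psi^{\rm out}\gamma^\mu\mathcal A_\mu\psi$. It has no flux through $x^-=\pm\infty$, because for wave packets $\psi_L$ vanishes at $x^-\to-\infty$ and $\psi_L^{\rm out}$ at $x^-\to+\infty$. Integrating the divergence, we find

$$
\beta=\lim_{x^+\to\infty,\ y^+\to-\infty}D(x^+)^{-1}\,U(x^+,y^+)\,D(y^+),\qquad D=|w|^{-im_\perp^2/2}, \tag{9}
$$

where $U$ is the evolution operator of $H$. The diagonal phases $D$ drop out of the traces below.

### C. Density matrix as a closed contour

We define $\rho(x^+)=U(x^+,y^+)U(x^+,y^+)^\dagger$ with $y^+\to-\infty$. Consider a matrix element of order at most $r$ with initial momentum $q$, and put $w=q+x^+$. All intermediate longitudinal momenta are $w+c$ with $|c|\le r\Lambda$. The probe is entire in $x^+$, so the integrands of the Dyson series are singular only on the real segment $|w|\le r\Lambda$.

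The evolution $U$ passes above this segment. Since $H(x^++i0)^\dagger=H(x^+-i0)$, its adjoint runs backward below it. To the left of the segment, the two evolutions cancel. For a base point to the right of the segment, we obtain

$$
\rho(x^+)^n=\mathcal P\exp\left[-i\oint_{n\mathcal C}dx'^+H(x'^+)\right], \tag{10}
$$

where the path starts at $x^+$ and encircles the segment clockwise $n$ times. In particular, $i\partial_+\rho^n=[H,\rho^n]$ there. The right-hand side of Eq. (10) also defines $\rho^n$ for complex $m$.

Iterated integrals of holomorphic functions are unchanged by deformations of the path. We choose $\eta\ge\Lambda$ and a base point with $w\ge\eta+r\Lambda$. For $\mathcal C$ we take the rectangle with horizontal sides ${\rm Im}\,w=\pm\eta$, left side ${\rm Re}\,w=-\eta-r\Lambda$, and right side through the base point. Every intermediate state then has $|w+c|\ge\eta$ on $\mathcal C$.

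### D. Estimate of the perturbative series

#### 1. Matrix elements

The Fourier transform of the probe in $(x^-,\boldsymbol x_\perp)$ is bounded by $Cf({\rm Re}\,x^+)^2e^{\Lambda|{\rm Im}\,x^+|}$, where $f(x)=1/(1+x^2)$. One probe factor changes $|w|$ on $\mathcal C$ by at most a factor of two. The kernel of $V$ therefore satisfies

$$
|V^{(j)}|\le Cf^2e^{j\Lambda\eta}(1+|m|)\left(1+\frac{|\boldsymbol p|}{|w|}\right),\qquad j=1,2, \tag{11}
$$

where $w$ and $\boldsymbol p$ now refer to the state entering the vertex.

Between two vertices, a state acquires the factor $e^{-m_\perp^2\tau}$, with

$$
\tau=\frac i2\int\frac{dx^+}{w},\qquad {\rm Re}\,\tau\ge\frac\eta2\int\frac{dl}{|w|^2}. \tag{12}
$$

Here $l$ is the arc length. The inequality is an equality on the horizontal sides. On the vertical sides, it follows from ${\rm Re}(i\,dx^+/w)=|{\rm Re}\,w|\,dl/|w|^2$.

We split each damping factor $e^{-\boldsymbol p^2{\rm Re}\tau}$ into two equal factors. The first controls the next vertex. If the preceding arc has length $\Delta$, Eq. (12) gives $|w|^2{\rm Re}\,\tau\ge\frac\eta2\frac{\Delta|w|}{|w|+\Delta}\ge\frac14\min(\Delta,1)$, with $w$ taken at the vertex. Hence

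$$
\left(1+\frac{|\boldsymbol p|}{|w|}\right)e^{-\boldsymbol p^2{\rm Re}\tau/2}\le3\left(1+\Delta^{-1/2}\right). \tag{13}
$$

The second factor controls the initial transverse momentum $\boldsymbol p$. The left side of $\mathcal C$ alone gives $\sum_j{\rm Re}\,\tau_j\ge1/[4(1+r)^2]$. The intermediate transverse momenta differ from $\boldsymbol p$ by at most $r\Lambda$. The product of the second factors is thus at most

$$
G_r(\boldsymbol p)=\exp\left[-\frac{\max(|\boldsymbol p|-r\Lambda,0)^2}{8(1+r)^2}\right].
$$

It remains to integrate over the positions of $J$ ordered vertices. Along the path, $\int f\,dl\le Cn\eta$, wherever the base point is. Hölder's inequality with exponents $3$ and $3/2$ gives

$$
\int_{\rm ordered}\prod_{j=1}^Jdl_j\,f\,(1+\Delta_j^{-1/2})\le\left[\frac{(Cn\eta)^J}{J!}\right]^{1/3}(Cn\eta)^{2J/3}. \tag{14}
$$

For the last factor, we integrated from $l_J$ down to $l_1$, using that $\Delta^{-3/4}$ is locally integrable.

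At order $r$ there are at most $2^r$ sequences of vertices, each with $r/2\le J\le r$. The momentum transfers run over a volume at most $C^r$. For $r\ge1$, the kernel is continuous and obeys

$$
\left|[\rho(x^+)^n]^{(r)}\right|\le\frac{MB^r}{(r!)^{1/6}}\,G_r(\boldsymbol p),\qquad B=Cn(1+|m|)e^{2\Lambda\eta}, \tag{15}
$$

where $M=\sup|\exp(-m^2\sum_j\tau_j)|$ and powers of $\eta$ have been absorbed in $B$. Note that we have used only one of the two factors $f$ at each vertex.

#### 2. Traces

The constant field produces the mode $q$ at $x^+=-q$. We count the particles in a long window of production times,

$$
N_n^{(r)}=\lim_{L\to\infty}N_n^{(r)}(L),\qquad N_n^{(r)}(L)={\rm Tr}\left\{h(q/L)\,[\rho^n]^{(r)}\right\}. \tag{16}
$$

Here $h$ is smooth, equals one on $[-1,1]$, and vanishes outside $[-2,2]$.

Let $\theta(w)$ rise smoothly from zero to one on a unit interval starting at $w=\eta+(r+2)\Lambda$. The quantity ${\rm Tr}[h\theta\rho(x^+)^n]^{(r)}$ vanishes at $x^+\to-\infty$ and tends to $N_n^{(r)}(L)$ at $x^+\to+\infty$. Integrating its derivative gives

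$$
N_n^{(r)}(L)=\int dx^+\,{\rm Tr}\left\{\rho(x^+)^n\left(h\theta'+ih[V,\theta]+i[V,h]\theta\right)\right\}^{(r)}. \tag{17}
$$

Equation (15) applies to every matrix element of positive order that occurs here. The zeroth order of $\rho^n$ drops out, since it is diagonal and the commutators have zero diagonal. The three terms are bounded uniformly in $L\ge\Lambda$ as follows.

- In the first, $w$ lies in a unit interval. One unused factor $f$ on $\mathcal C$ is at most $C(\eta+r\Lambda)^2f(q)$, which makes the $q$-integral converge.
- In the second, $V$ supplies $f(x^+)$, and $q$ is confined to an interval of length $C$.
- In the third, $V$ supplies $f(x^+)$, the commutator is $O(1/L)$, and $q$ runs over a length $O(L)$.

The integral of $(1+|\boldsymbol p|)G_r$ grows only as a power of $r$. After enlarging the constant in $B$, we have

$$
|N_n^{(r)}(L)|\le MB^r/(r!)^{1/6}. \tag{18}
$$

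For real $m$, the first two terms of Eq. (17) have limits as $L\to\infty$ by dominated convergence. The third term tends to zero. Indeed, at fixed $x^+$ it involves only modes with $q\sim L$. These were produced long before the probe arrived, and they cross it with $H=e\mathcal A_++O(1/L)$. Hence

$$
\rho^n\to We^{-n\pi m_\perp^2}W^\dagger,\qquad W=\exp\Big(-ie\int_{-\infty}^{x^+}dx'^+\mathcal A_+\Big).
$$

At the same time, $L[V,h]$ becomes proportional to $h'(q/L)\,\partial_-\mathcal A_+$. The diagonal of $We^{-n\pi m_\perp^2}W^\dagger$ in $\boldsymbol x_\perp$ is a constant. The limit is therefore proportional to $\int d^4x\,\partial_-\mathcal A_+=0$.

#### 3. Convergence and mass dependence

For real $m$, Eq. (12) gives $M\le1$, and we take $\eta=\Lambda$. Equation (15) then allows the trace at finite $L$ to be taken term by term. Equation (18) allows $L\to\infty$ inside the sum. Thus, for any probe amplitude,

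$$
N_n-N_n^{(0)}=\sum_{r\ge1}N_n^{(r)},\qquad |N_n^{(r)}|\le\frac{[Cn(1+m)]^r}{(r!)^{1/6}}. \tag{19}
$$

For complex $m$, we take $\eta=2r\Lambda+|m|$. Let $c_j$ be the momentum shift on the $j$-th arc. Then

$$
\sum_j\tau_j=n\pi+\frac i2\sum_j\Big[\ln(1+c_j/w)\Big]_{\rm start}^{\rm end}.
$$

The logarithms are single-valued on $\mathcal C$, since $|c_j/w|\le r\Lambda/\eta\le1/2$. Their sum is at most $C_r/\eta$, independently of $n$. Hence $M\le|e^{-n\pi m^2}|\,e^{C_r|m|}$.

Each $N_n^{(r)}(L)$ is entire in $m$, and Vitali's theorem extends the limit $L\to\infty$ to complex $m$. We conclude that

$$
N_n^{(r)}=e^{-n\pi m^2}\Phi_n^{(r)}(m),\qquad \Phi_n^{(r)}\ \text{entire},\qquad|\Phi_n^{(r)}(m)|\le C_r\,n^re^{C_r|m|}. \tag{20}
$$

### E. Effective action

Schwinger's representation reads

$$
\Gamma=-\frac12\int_0^{i\infty}\frac{dT}{T}\,e^{-m^2T}\mathcal K(T),\qquad\mathcal K(T)=-i\,{\rm Tr}\,e^{T[\gamma\cdot(i\partial-eA)]^2}. \tag{21}
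$$

Expanding the worldline path integral in the probe gives the known master formula [11], which we write as

$$
\mathcal K^{(r)}=\frac{1}{16\pi^2T\sin T}\,\frac1{r!}\int\prod_{j=1}^r\frac{d^4k_j\,du_j}{(2\pi)^4}\,(2\pi)^4\delta^4\Big(\sum_jk_j\Big)\Big\langle{\rm tr}\,\mathcal P\,e^{-iT\alpha_3\int_0^1du}\prod_{j=1}^rv_j\Big\rangle, \tag{22}
$$

$$
v_j=-e\,e^{-ik_j\cdot y(u_j)}\left[i\tilde{\mathcal A}(k_j)\cdot\dot y(u_j)+\frac T2\sigma^{\mu\nu}\tilde{\mathcal F}_{\mu\nu}(k_j)\right]. \tag{23}
$$

Here $0\le u_j\le1$, $\mathcal F$ is the field strength of the probe, and $\mathcal P$ orders the Dirac matrices in $u$. The average is given by Wick's theorem with the periodic covariance $\langle y^\mu(u)y^{\mu'}(0)\rangle=\mathcal G^{\mu\mu'}(u)$. With $\nu=1-2u$, its non-zero components are

$$
\begin{gathered}
\mathcal G^{00}=-\mathcal G^{33}=\frac{\cos\nu T-\cos T}{2\sin T},\qquad
\mathcal G^{30}=-\mathcal G^{03}=\frac i2\left(\frac{\sin\nu T}{\sin T}-\nu\right),\\
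\mathcal G^{11}=\mathcal G^{22}=-\frac T4(1-\nu^2).
\end{gathered} \tag{24}
$$

First derivatives at $u=0$ are averaged over the two sides.

The function $\mathcal K^{(r)}$ is independent of $m$ and single-valued, with isolated singularities at $T\in\pi\mathbb Z$. It is real for real $T$, as one sees by substituting $k_j\to-k_j$ and $u_j\to1-u_j$ in its complex conjugate.

Let ${\rm Re}\,T\ge0$, and let $T$ be at least a distance $\delta\le1$ from $\pi\mathbb Z$. The longitudinal components of $\mathcal G$ are then at most $C/\delta$. The transverse part of the Gaussian exponent is $-T$ times a non-negative number. The growth $e^{|{\rm Im}T|}$ of the spin factor is cancelled by $1/\sin T$. Since the $k_j$ are bounded,

$$
|\mathcal K^{(r)}(T)|\le C_r(1+|T|)^{C_r}e^{C_r/\delta}. \tag{25}
$$

We may therefore rotate the contour in Eq. (21) so that it passes just above the positive real axis. The ultraviolet end, including its counterterms, is real. Subtracting the complex conjugate gives

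$$
2\,{\rm Im}\,\Gamma^{(r)}=\sum_{n=1}^\infty e^{-n\pi m^2}\Psi_n^{(r)}(m),\qquad\Psi_n^{(r)}=\pi\mathop{\rm Res}_{T=n\pi}\frac{e^{-m^2(T-n\pi)}}{T}\mathcal K^{(r)}(T). \tag{26}
$$

Each $\Psi_n^{(r)}$ is entire in $m$. Evaluating the residue on a circle of radius $1/(1+|m|)$, we get $|\Psi_n^{(r)}|\le C_r\,n^{C_r}e^{C_r|m|}$.

### F. Particle production

We now show that the two series (5) and (26) agree term by term. At fixed $r$, put $d_n=\Phi_n^{(r)}/n-\Psi_n^{(r)}$. Then

$$
\sum_{n=1}^\infty e^{-n\pi m^2}d_n(m)=0\qquad\text{for all }m>0. \tag{27}
$$

Suppose that $d_{n_0}$ is the first function that is not identically zero. The bounds on the later terms imply $d_{n_0}(m)=O(e^{C_rm-\pi m^2})$ as $m\to+\infty$. Its Laplace transform $\int_0^\infty dm\,e^{-\lambda m}d_{n_0}(m)$ is therefore entire in $\lambda$.

On the other hand, $d_{n_0}$ is entire and of exponential type. For large $|\lambda|$, the transform thus equals the convergent series $\sum_j\lambda^{-j-1}\partial_m^jd_{n_0}(0)$, which vanishes at infinity. By Liouville's theorem the transform is zero, and so is $d_{n_0}$. This is a contradiction, and hence every $d_n$ vanishes.

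Combining this with Eq. (19) and restoring $e\bar E$, we obtain our main result,

$$
\boxed{\;{\rm Tr}\,\rho^n-{\rm Tr}\,\rho^n\big|_{\mathcal A=0}=n\pi\sum_{r=1}^\infty\ \mathop{\rm Res}_{T=n\pi/e\bar E}\left[\frac{e^{-m^2T}}{T}\,\mathcal K^{(r)}(T)\right].\;} \tag{28}
$$

The equality holds order by order, and the sum converges absolutely for every probe of Sec. II A and every $m>0$. For $n=1$, it gives the change in the mean number of pairs. The same residue with $r=0$ gives Nikishov's background term.

Note that, at fixed probe momenta, each term is an integral over a circle in $T$ and a cube in $u_j$. With the momentum-conserving delta function removed, it is an entire function of the $k_j$. Thus, no multi-photon threshold remains sharp at any order. This extends the smoothing of the one-photon edge found in Ref. [3].

## III. CONSTANT ELECTRIC FIELD + EXPLICIT PROBES

We return to $e\bar E=1$ and evaluate the mean number $N\equiv N_1$. The first-order term vanishes because $\int d^4x\,\mathcal F_{\mu\nu}=0$.

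### A. General perturbations at second order

The function $\mathcal K^{(2)}$ is the proper-time integrand of the polarization tensor in a constant electric field [22]. Inserting it into Eq. (28), we find, in terms of the electric and magnetic fields of the probe,

$$
N^{(2)}=\int\frac{d^4k}{(2\pi)^4}\left[\chi_\parallel|\tilde{\mathcal E}_3|^2+\chi_\perp\left(|\tilde{\boldsymbol{\mathcal E}}_\perp|^2-|\tilde{\boldsymbol{\mathcal B}}_\perp|^2\right)+\chi_B|\tilde{\mathcal B}_3|^2\right], \tag{29}
$$

$$
\chi_X=-\frac{e^2}{8\pi}\mathop{\rm Res}_{T=\pi}\frac{e^{-m^2T}}{\sin T}\int_0^1d\nu\;n_X\exp\left[\xi g-\frac T4(1-\nu^2)\boldsymbol k_\perp^2\right]. \tag{30}
$$

Here $\xi=(k_0^2-k_3^2)/2$, $g=(\cos\nu T-\cos T)/\sin T$, and

$$
n_\parallel=\frac{2g}{\sin T},\qquad n_\perp=\cos\nu T-\nu\sin\nu T\cot T,\qquad n_B=-(1-\nu^2)\cos T. \tag{31}
$$

This holds for any polarization and any four-momentum, on or off shell. Two limits provide independent checks of Eq. (28).

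#### 1. Slow limit

At $k=0$, the singularity is a pole, and elementary integration gives

$$
\{\chi_\parallel,\ \chi_\perp,\ \chi_B\}=\frac{e^2}{8\pi^3}\,e^{-\pi m^2}\left\{\pi^2m^4+2\pi m^2+2,\ \ \pi m^2+2,\ \ \frac{2\pi^2}3\right\}. \tag{32}
$$

These are the second-order Taylor coefficients of Nikishov's rate $(e^2\mathsf{EB}/4\pi^2)\coth(\pi\mathsf B/\mathsf E)\,e^{-\pi m^2/e\mathsf E}$ [13], where $\mathsf E$ and $\mathsf B$ are the invariant field strengths.

Since $\chi_\perp(0)>0$, a slow transverse magnetic probe reduces the number. In contrast, the quadratic term of $|\beta^{(0)}+\beta^{(1)}|^2$ is never negative. The interference $2\,{\rm Re}\,{\rm Tr}\,\beta^{(2)}\beta^{(0)\dagger}$ is of the same order, and here it reverses the sign. Equation (29) includes it.

#### 2. Probes with longitudinal momentum

For $\boldsymbol k_\perp=0$, we put $\varphi=\nu T$. The part of the $\varphi$-integral between $\pi$ and $T$ has no residue, since $g=O(T-\pi)$ there. We may thus replace its upper limit by $\pi$.

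To evaluate $\chi_\parallel$, we introduce the real function

$$
R(\mu)\equiv\mu\,e^{-i\xi/2}\,{}_1F_1\!\left(1-\frac{i\mu}2;2;i\xi\right)=-\mathop{\rm Res}_{y=0}\frac{e^{-\mu y-(\xi/2)\cot y}}{\sin^2y}. \tag{33}
$$

The second equality follows by taking $\cot y$ as the variable and collapsing the contour onto the cut $[-i,i]$. This yields Euler's integral for ${}_1F_1$.

We write $R^2$ as a double residue in $y_1$ and $y_2$. We then change variables by $T=\pi+y_1+y_2$ and $e^{i\varphi}=\sin y_2/\sin y_1$, and deform the contour of $e^{i\varphi}$ to the unit circle. Using $\cot y_1+\cot y_2=-2g$, we obtain

$$
e^{-\pi\mu}R(\mu)^2=-\frac2\pi\mathop{\rm Res}_{T=\pi}\frac{e^{-\mu T}}{\sin^2T}\int_0^\pi d\varphi\;g\,e^{\xi g}. \tag{34}
$$

By Eq. (30), the right-hand side equals $-(8/e^2)\,\partial\chi_\parallel/\partial m^2$ at $m^2=\mu$. Since $\chi_\parallel$ vanishes as $m\to\infty$,

$$
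\chi_\parallel=\frac{e^2}8\int_{m^2}^\infty d\mu\;\mu^2e^{-\pi\mu}\left|{}_1F_1\!\left(1-\frac{i\mu}2;2;i\xi\right)\right|^2. \tag{35}
$$

For $\mathcal E_3=\mathcal E_0\cos\Omega x^0$, the rate $\chi_\parallel\mathcal E_0^2/2$ is exactly the probe-dependent term in the total number of Ref. [3]. The first residue therefore contains the tail below threshold, the Franz-Keldysh oscillation and the unsuppressed perturbative production. It also follows that the interference term, which was not computed in Ref. [3], drops out of the total number for this probe. Equation (35) holds for spacelike probes, $\xi<0$, as well.

For $\chi_\perp$, we integrate by parts with $\sin\varphi\,e^{\xi g}=-(\sin T/\xi)\,\partial_\varphi e^{\xi g}$. The result, in terms of modified Bessel functions, is

$$
\chi_\perp=-\frac{e^2e^{-\pi m^2}}{8\pi^2\xi}-\frac{e^2}8\mathop{\rm Res}_{T=\pi}\frac{e^{-m^2T-\xi\cot T}}{T\sin T}\left[I_1\!\left(\frac\xi{\sin T}\right)-\frac{\cos T}{\xi T}I_0\!\left(\frac\xi{\sin T}\right)\right]. \tag{36}
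$$

For a homogeneous probe, the first term equals the change of the Schwinger rate under the mass shift $m^2\to m^2+e^2\langle\boldsymbol{\mathcal A}_\perp^2\rangle$. It cancels the pole of the second term at $\xi=0$.

### B. Monochromatic wave at all orders

Finally, we take $\mathcal E_3=\mathcal E_0\cos\Omega x^0$ as the limit of long wave packets, order by order. Only even orders $r=2\ell$ survive. We may set $\omega_j=\Omega$ for $j\le\ell$ and $\omega_j=-\Omega$ for $j>\ell$.

The only Dirac matrix in Eq. (22) is now $\alpha_3$, with eigenvalues $\sigma=\pm1$. The vertices reduce to

$$
v_j=\frac{e\mathcal E_0}{2}\,e^{-i\omega_jy^0(u_j)}\left[\frac{\dot y^3(u_j)}{\omega_j}-i\sigma T\right].
$$

Performing the contractions with Eq. (24), we find

$$
\frac{N^{(2\ell)}}{V_4}=\frac{(e\mathcal E_0/2)^{2\ell}}{8\pi(\ell!)^2}\mathop{\rm Res}_{T=\pi}\frac{T^{2\ell-2}e^{-m^2T}}{\sin T}\sum_{\sigma=\pm1}e^{-i\sigma T}\int_{[0,1]^{2\ell}}d^{2\ell}u\;e^{-\frac14\sum_{i,j}\omega_i\omega_jc_{ij}}\,\mathcal W_\sigma. \tag{37}
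$$

Here $\mathcal W_\sigma$ is the sum over all partitions of $\{1,\dots,2\ell\}$ into singles and pairs. Each single carries a factor $b_i$ and each pair a factor $a_{ij}$, where

$$
c_{ij}=\frac{\cos[T(1-2|u_i-u_j|)]}{\sin T},\qquad b_i=-i\sigma-\sum_j\frac{\omega_j}{\omega_i}c_{ij},\qquad a_{ij}=\frac2{\omega_i\omega_j}\left[\frac{\delta(u_i-u_j)}T-c_{ij}\right]. \tag{38}
$$

For $\ell=1$, one has $b_1=b_2=g-i\sigma$, and an integration by parts replaces $a_{12}$ by $\sin^2\nu T/\sin^2T$. Then $\sum_\sigma e^{-i\sigma T}\mathcal W_\sigma=-4g/\sin T$, and we recover $\chi_\parallel\mathcal E_0^2/2$.

For $\ell\ge2$, Eq. (37) gives the multi-photon Franz-Keldysh terms. The corresponding contributions to ${\rm Im}\,\Gamma$ were evaluated by saddle points in Refs. [8, 9], for subcritical fields and absorbed energies below $2m$. Equation (37) gives the number itself, for any frequency and any $\bar E$.

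## IV. SUMMARY AND DISCUSSION

We extended the Franz-Keldysh formula of QED from the lowest order in a homogeneous longitudinal probe to all orders in a spacetime-dependent probe.

In Sec. II, we expressed the density matrix of the produced particles as an evolution around the light-front zero modes. This showed that its perturbative series converges. It also showed that each order of ${\rm Tr}\,\rho^n$ is $e^{-n\pi m^2/e\bar E}$ times an entire function of exponential type in $m$. Such a decomposition is unique, which identifies ${\rm Tr}\,\rho^n$ with the $n$-th proper-time residue. In this class of fields, the mass dependence of the vacuum persistence probability therefore determines every cumulant of the pair number.

In Sec. III, we obtained the complete second-order yield for any probe and all orders for a monochromatic longitudinal wave. The former reproduces Nikishov's rate in the slow limit and the formula of Ref. [3] at all frequencies.

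The result has several limits. The fields are external, so back-reaction and radiative corrections are absent. The derivation is for a constant electric background and for the probes of Sec. II A. The convergence bound depends on the duration and bandwidth of the probe, and it is too crude to serve as a practical error estimate. In particular, we have not shown that Eq. (37) can be summed over $\ell$ for an infinitely long wave. Finally, the residues give momentum-integrated quantities, while the spectrum must be computed from Eq. (9).

One direction for future work is to add a constant parallel magnetic field, for which the transverse momenta are replaced by Landau levels. Another is a strong field of finite duration. Its proper-time singularities need not be isolated, and it is an open question which contour then gives the number of pairs.
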